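# An SU($N$) Mott insulator formed at the optimal rate by finite-time Pomeranchuk cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomeranchuk cooling turns a Fermi gas with $N$ spin components into a Mott insulator by moving its entropy into the spins. The existing theory assumes equilibrium at constant entropy, so it does not say whether a closed system can complete this transfer, or how fast. Here we answer both questions for the SU($N$) Hubbard model with fixed repulsion and bounded, spin-independent control of hopping and potential. Let $s$ be the entropy per atom of a thermal ideal gas at unit filling. For every $N\ge2$ and every dimension $d$, we prove that if $s<\ln N$, the lowest density of empty and multiply occupied sites reachable in time $\tau$ is of exact order $\tau^{-d/2}$, independently of system size. If $s>\ln N$, a positive density remains at all times. The optimal protocol uses no bath, measurement or atom loss, and the proof uses no thermalization hypothesis.

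---

Alkaline-earth-like fermions in optical lattices have become the standard setting for Hubbard physics with enlarged spin symmetry [1]. An atom localized on a site can hold an entropy $\ln N$ in its nuclear spin. Taie, Yamazaki, Sugawa and Takahashi used this capacity to form an SU(6) Mott insulator of $^{173}$Yb that was two to three times colder than its SU(2) counterpart [2]. In line with Refs. [3,4], they argued that adiabatic loading should give a defect-free Mott phase once the entropy per atom is down to about $\ln N$.

Such a gas is described by

$$
H(\tau)=-\sum_{\langle x,y\rangle}t_{xy}(\tau)(E_{xy}+E_{yx})+\frac U2\sum_x n_x(n_x-1)+\sum_xV_x(\tau)n_x, \tag{1}
$$

where $E_{xy}=\sum_{\sigma=1}^Nc^\dagger_{x\sigma}c_{y\sigma}$, $n_x=E_{xx}$ and $\hbar=k_{\rm B}=1$. Later calculations followed the advantage of large $N$ into the magnetic regime [5]. Experiments have measured the equation of state [6] and observed enhanced antiferromagnetic correlations [7].

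The theory behind these results compares equilibrium states of equal entropy. Real loading takes a finite time. In Ref. [2] the entropy per atom rose from below 2 to between 2.8 and 3.4 on a round trip, and slow mass transport is known to hinder Mott formation [8]. Schemes that improve on plain loading expel atoms or separate off a region of high entropy [9]. We know of no earlier proof that spin-independent dynamics can complete the Pomeranchuk transfer, and no determination of the time it needs. Even the possibility is not automatic. A state that is fully symmetric in spin does not feel $U$, and for $N\ge3$ two-site exchange gates obey additional conservation laws [10].

Here we prove that $\ln N$ is the exact entropy threshold for the unitary dynamics (1), and we find the optimal decay of the defect density with time. The result holds at each finite $N$, including $N=6$, and at any repulsion $U>0$.

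The setting is as follows. The lattice is a cube $\Lambda\subset\mathbb Z^d$ of side $L$. A *protocol* is a piecewise constant choice of $t_{xy}(\tau)\in[0,t]$ and $V_x(\tau)\in[-t,t]$, with $U$ fixed. The initial state $\omega$ is the restriction to $\Lambda$ of a homogeneous ideal gas. Each component has the same smooth momentum distribution $0<f(q)<1$, for example the Fermi–Dirac distribution at any positive temperature. Unit filling and the entropy per atom are expressed by

$$
N\int f(q)\frac{d^dq}{(2\pi)^d}=1,\qquad s=N\int h(f(q))\frac{d^dq}{(2\pi)^d},
$$

with $h(p)=-p\ln p-(1-p)\ln(1-p)$.

## I. Defect Density of SU($N$) Fermions After a Finite Time

Let $D$ count the sites with $n_x\ne1$. Once the hopping and potential are switched off, the states with $D=0$ are exactly the Mott ground states at unit filling. Define

$$
\delta_L(\tau)=\inf_{\text{protocols of duration }\tau}\frac{\langle D\rangle}{L^d}.
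$$

**Theorem.** *Let $N\ge2$, $d\ge1$ and $U>0$. The positive constants $c$ and $C$ below depend only on $N,d,f$ and $U/t$.*

*(a) For all $\tau\ge1/t$ and all $L$ large enough, depending on $\tau$,*
$$\delta_L(\tau)\ge c\,(t\tau)^{-d/2}.$$

*(b) If $s<\ln N$, then in the same range*
$$\delta_L(\tau)\le C\,(t\tau)^{-d/2}.$$

*(c) For all $\tau$ and $L$, the defect density $\delta$ produced by any protocol satisfies*
$$
s\le h(\delta)+(1-\delta)\ln N+\delta\ln(2^N-N). \tag{2}
$$
*In particular, $\delta$ stays bounded away from zero if $s>\ln N$.*

Parts (a) and (b) match with no logarithmic correction. The exponent has a simple origin. In time $\tau$ atoms can be redistributed over a distance $R\sim t\tau$. The thermal atom number in such a region misses $R^d$ by about $R^{d/2}$, and this mismatch must appear as defects. Part (b) says that below the threshold every other defect can be removed in the same time.

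A similar fluctuation argument gives the slower law $\tau^{-d/4}$ for diffusing particles and antiparticles [11]. One may expect that slower law for a ramp limited by diffusion, but we do not prove this.

## II. Entropy Threshold for Six and Two Components

The thresholds are $0.69$, $1.79$ and $2.30$ for $N=2$, 6 and 10. Take a three-dimensional gas with $s=1$. For $N=2$, Eq. (2) requires $h(\delta)\ge1-\ln2$, so more than 9% of the sites remain defective under every protocol, however long. For $N=6$ the same entropy allows $\delta\le C(t\tau)^{-3/2}$. The difference between the two gases is thus a property of their dynamics and does not depend on an adiabatic assumption.

The theorem also limits the equilibrium picture. For $s<\ln N$ and vanishing final hopping, that picture predicts no defects at all. By (a), no loading of finite duration reaches such a state in a large system, whatever the value of $N$.

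## III. Transfer of Entropy from Charge to Spin

Part (b) follows from a sharper statement about a single cube.

**Proposition.** *Let $s<\ln N$. There are an integer $\ell$ and constants $C,\gamma>0$ with the following property. For every sufficiently large multiple $R$ of $\ell$, a protocol of duration at most $CR/t$ on a cube of side $R$ achieves*
$$
\sum_x|n_x-1|=|M-R^d| \tag{3}
$$
*with probability at least $1-e^{-R^\gamma}$. Here $M$ is the conserved atom number of the cube.*

The right side of (3) is the least value allowed by number conservation.

The protocol rests on a controllability result. By skew Howe duality [12], the Fock space of $k$ sites is

$$
\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal M_\lambda,\qquad k\ge\lambda_1\ge\dots\ge\lambda_N\ge0. \tag{4}
$$

Here $\mathcal V_\lambda$ is the irreducible representation of U($N$) with Young diagram $\lambda$. The space $\mathcal M_\lambda$ is the irreducible representation of the $E_{xy}$ with the transposed diagram. The $E_{xy}$ generate the algebra $\bigoplus_\lambda\mathrm{End}(\mathcal M_\lambda)$ of all invariant operators. We call $\lambda$ *admissible* if $\lambda_N\ge2$ and $\lambda_1\le k-2$.

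**Lemma.** *On a connected set of $k\ge4$ sites, let $K_1,\dots,K_j$ be mutually orthogonal U($N$)-invariant subspaces that contain only admissible diagrams. Let $K'_1,\dots,K'_j$ be mutually orthogonal invariant subspaces, with $K_i$ isomorphic to a subrepresentation of $K_i'$. Then a protocol of finite duration maps each $K_i$ exactly into $K_i'$.*

The proof is in Supplementary Information S1. The closest results we know concern three-site invariant gates on singly occupied sites [13] and extensions of free-particle gates [14].

The protocol has three steps.

1. In windows of fixed size, the entropy is compressed into the spins of part of the window. Because $s<\ln N$, room is left for pure singlets.
2. These singlets serve as memory. They record where the defects were, which allows holes and excess atoms to be combined reversibly. Writing to this memory creates no defect, since both of its states are singly occupied.
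3. The few surviving defects are collected at one place and combined there. This long-range transport takes a time of order $R$.

We borrow typical-subspace compression from Schumacher [15], reversible purification of noisy bits from Schulman and Vazirani [16], and singlet-encoded bits from Ref. [17].

These results fix the threshold and the optimal rate of Pomeranchuk cooling in a closed system. They are theoretical, and the protocol is not a near-term experimental proposal: it needs site-resolved control and its constant $C$ is not optimized. We have not treated a harmonically trapped initial state or the borderline $s=\ln N$. Whether a uniform ramp can attain the same exponent remains open.

## IV. Methods

We set $t=1$. Constants $c,C$ may change from line to line and never depend on $R$, $L$ or $\tau$.

### A. Fluctuations of the ideal gas

Let $G_{xy}=\int f(q)e^{iq\cdot(x-y)}d^dq/(2\pi)^d$, which decays faster than any power of $|x-y|$. Every restriction of $G$ has its spectrum in $[f_0,1-f_0]$, where $f_0=\min_q\min(f,1-f)>0$.

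The reduced state $\omega_\Omega$ on a set $\Omega$ is a product over the eigenmodes of the restricted $G$. The atom number in $\Omega$ is therefore a sum of $N|\Omega|$ independent Bernoulli variables. It has mean $|\Omega|$ and variance at most $|\Omega|$, and Hoeffding's inequality applies to it.

For disjoint sets $\Omega_1,\dots,\Omega_j$ we use the operator inequality

$$
\omega_{\Omega_1\cup\dots\cup\Omega_j}\le\exp\Big(C{\sum}'|G_{xy}|\Big)\,\omega_{\Omega_1}\otimes\dots\otimes\omega_{\Omega_j}. \tag{5}
$$

The primed sum runs over pairs $x,y$ in different sets. Equation (5) is proved in Supplementary Information S2.

### B. Lower bounds on the defect density

*Proof of (c).* Concavity of $h$ gives $S(\omega)\ge sL^d$, and unitary evolution conserves this entropy. A site that is defective with probability $p$ has entropy at most $h(p)+(1-p)\ln N+p\ln(2^N-N)$. Subadditivity and concavity give (2). $\square$

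*Proof of (a).* Let $B_\rho$ be concentric cubes of radius $\rho$, with atom numbers $M_\rho$. Put $r=\lceil a\tau\rceil$, with $a$ a large constant. Below, $o(1)$ denotes a quantity that tends to zero as $a\to\infty$, uniformly in $\tau\ge1$ and in the protocol.

We use the Lieb–Robinson bound for time-dependent lattice fermions [18]. Deleting bonds at distance at least $r-1$ from an even bond observable $O$ changes its evolution up to time $\tau$ by at most $C\|O\|e^{v\tau-r}$, for a constant $v$.

Delete the bonds that cross the boundaries of $B_{2r}$ and $B_{4r}$. The derivative of $M_{3r}$ is a sum of $O(r^{d-1})$ bounded bond currents. Hence the deletion changes $M_{3r}(\tau)$ in norm by at most $C\tau r^{d-1}e^{v\tau-r}=o(1)$. After the deletion, $M_{2r}$ is conserved and the shell $\Sigma=B_{4r}\setminus B_{2r}$ evolves by itself. Thus

$$
M_{3r}(\tau)=M_{2r}+Y+o(1),
$$

with $Y$ an even Hermitian operator supported in $\Sigma$.

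Let $\theta=r^{-d/2}$ and $A=B_{2r-\sqrt r}$. The atom number in $B_{2r}\setminus A$ has variance $O(r^{d-1/2})=o(\theta^{-2})$. Replacing it by its mean therefore changes $\omega(e^{i\theta(M_{2r}+Y)})$ by $o(1)$.

The sets $A$ and $\Sigma$ are at distance at least $\sqrt r$, so the exponent in (5) is $o(1)$ for this pair. It follows that $\omega_{A\cup\Sigma}$ is within $o(1)$ of $\omega_A\otimes\omega_\Sigma$ in trace norm. Consequently

$$
|\omega(e^{i\theta M_{3r}(\tau)})|\le|\omega(e^{i\theta M_A})|+o(1).
$$

Let $p_j\in[f_0,1-f_0]$ be the occupations of the $N|A|\ge r^d$ eigenmodes in $A$. Then

$$
|\omega(e^{i\theta M_A})|^2=\prod_j\big[1-4p_j(1-p_j)\sin^2(\theta/2)\big]\le e^{-2c}.
$$

On the other hand, $|e^{iy}-1|\le|y|$ implies

$$
|\omega(e^{i\theta M_{3r}(\tau)})|\ge1-\theta\,\big\langle\big|M_{3r}-|B_{3r}|\big|\big\rangle,
$$

where the average is taken at time $\tau$. For fixed large $a$, the mean mismatch is therefore at least $cr^{d/2}$. Each defect contributes at most $N$ to it. Packing $\Lambda$ with disjoint copies of $B_{4r}$ gives $\langle D\rangle/L^d\ge cr^{-d/2}$. $\square$

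### C. Compression within a window

The multiplicity of the singlet $\det^u$ on $Nu$ singly occupied sites is, by the hook length formula,

$$
F_u=(Nu)!\prod_{i=0}^{N-1}\frac{i!}{(u+i)!}\ge\frac{N^{Nu}}{\mathrm{poly}(u)}. \tag{6}
$$

In particular $F_2\ge2$. We fix two orthonormal singlets $|0\rangle,|1\rangle$ on $2N$ singly occupied sites and call this register a *bit*.

Put $\varphi=1-s/\ln N>0$. Fix $\varepsilon\in(0,1/2)$ small, depending on $N$ and $s$. Divide the cube into *windows* of side $\ell$, each with $k=\ell^d\ge2N/\varepsilon$ sites. Split each window into three parts:

- a store of $Nu$ sites, with $u=\lceil k(s+2\varepsilon)/(N\ln N)\rceil$;
- $b$ bits, with $b=\lfloor(k-Nu-\varepsilon k)/2N\rfloor$;
- a buffer of the remaining $k'$ sites.

Then $\varepsilon k\le k'\le2\varepsilon k$ and $2Nb=k(\varphi-O(\varepsilon))$, where the implied constant depends only on $N$.

A window is *good* if its store is singly occupied and all its bits are in $|0\rangle$. The buffer is unrestricted. The orthogonal complement of the good subspace is called *bad*. Both subspaces are U($N$)-invariant.

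Let $\omega_w$ be the initial state of a window. Define $K$ as the span of its eigenvectors with eigenvalue at least $e^{-k(s+\varepsilon)}$, restricted to the diagrams with

$$
|\lambda_\sigma-k/N|\le\varepsilon k/N\quad\text{for all }\sigma. \tag{7}
$$

This subspace is invariant and has dimension at most $e^{k(s+\varepsilon)}$. For large $k$ all its diagrams are admissible.

*The subspace $K$ has probability at least $1-e^{-ck}$ for large $k$, with $c>0$ independent of $k$.* The observable $-\ln\omega_w$ is a sum of $Nk$ independent bounded variables. Its mean is $k(s+o(1))$ as $k\to\infty$, by Szegő's theorem. Hoeffding's inequality thus controls the eigenvalue condition.

For (7) we use the highest-weight argument familiar from spectrum estimation [19]. The state is maximally mixed on each $\mathcal V_\lambda$, and $\mathcal V_\lambda$ contains a vector with component populations $\lambda_1,\dots,\lambda_N$. The probability of the diagram $\lambda$ is therefore at most $\dim\mathcal V_\lambda\le(k+1)^{N^2}$ times the probability of these populations. Each population is a sum of $k$ independent Bernoulli variables with total mean $k/N$. Summing over the diagrams that violate (7) and applying Hoeffding's inequality proves the claim.

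*The subspace $K$ fits into the good subspace.* For $\lambda$ obeying (7), put

$$
\mu_\sigma=\lambda_\sigma-u-2b=k'/N+(\lambda_\sigma-k/N)\in[0,k'].
$$

By (4), $\mathcal V_\mu$ occurs in the buffer. Hence $\mathcal V_\lambda=\mathcal V_\mu\otimes\det^{u+2b}$ occurs at least $F_u$ times in the good subspace. By (6), $F_u\ge e^{k(s+\varepsilon)}\ge\dim K$ for large $k$.

The Lemma now gives a protocol that maps $K$ into the good subspace. We run it in all windows simultaneously, starting at time zero. For any $j$ windows the primed sum in (5) is at most $Cj\ell^{d-1}$. Therefore, afterwards,

$$
\Pr(j\text{ specified windows are all bad})\le\eta^j,\qquad\eta=e^{C\ell^{d-1}-c\ell^d}. \tag{8}
$$

We fix $\ell$ so large that $\eta^\varepsilon\le1/(2e)$. The atom number of each window is unchanged and commutes with its good and bad projectors.

### D. Gates and networks

All later operations act on registers that carry *labels*. A site is labelled by its occupation, and a window by "good" or "bad". A bit is labelled $0$ or $1$, or more coarsely $0$ or $X$, where $X$ is the orthogonal complement of $|0\rangle$ in the Fock space of its $2N$ sites.

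Each label is an invariant subspace. It is preserved by on-site phases that depend only on $n_x$, and hence by idling with $U$ switched on. Each gate below maps products of label subspaces into products of label subspaces. By linearity, we may follow the labels as classical data, whatever the superpositions or entanglement within these subspaces.

Every specified input below contains a bit in $|0\rangle$ or $|1\rangle$. Such a bit adds 2 to each row of the diagram while adding $2N\ge4$ sites, so the input is admissible. The Lemma therefore supplies the following gates.

- **Logic.** NOT, controlled-NOT and Toffoli gates on bits.
- **Copy.** The label of a window or site is written on bits initially in $0$ and is itself preserved.
- **Compare.** Two windows, or two sites, and a bit in $0$ are given. If the two labels are out of order, they are exchanged and the bit becomes $1$. Otherwise all labels are preserved.
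- **Transfer.** On two sites and a bit, $(m,0;0)\to(m-1,1;1)$ for $m\ge2$. All other labels $(m,m';0)$ are preserved. This is allowed because $\wedge^m\mathbb C^N\subset\wedge^{m-1}\mathbb C^N\otimes\mathbb C^N$.
- **Purify.** On three bit registers, $(X,0,0)\to(0,X,1)$, while $(0,0,0)$, $(0,X,0)$ and $(0,0,X)$ are preserved. The four outputs are mutually orthogonal. If at least two inputs are $0$, the first output is $0$.

This is a finite list, with sizes and durations independent of $R$.

*Routing.* The swap of two neighboring sites can be implemented exactly up to on-site phases (S1). Any permutation of a cube of side $R$, or of a path of length $R$, is a product of $O(R)$ layers of disjoint neighbor swaps [20]. A layer of gates on arbitrary disjoint supports in the cube thus takes time $O(R)$. We route the supports onto disjoint stretches of a path through the cube, apply the gates, and route back.

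*Pairing network.* Batcher's network sorts $m$ items with $O(\log^2m)$ layers of comparisons at fixed positions [21]. Given $m$ sites, we sort them by decreasing occupation and apply Transfer to the positions $i$ and $m+1-i$, for all $i\le m/2$. Each gate uses its own fresh bit.

In such a round, either all holes are filled or every multiply occupied site loses one atom. No hole is created. After $N-1$ rounds, holes and multiply occupied sites no longer coexist, so

$$
\sum_x|n_x-1|=|Z|,\qquad Z=\sum_x(n_x-1). \tag{9}
$$

A final sort places all defects within the first or the last $|Z|$ positions. The network has $O(\log^2m)$ layers and uses $O(m\log^2m)$ bits.

*Erasure.* The bits written by a sorting or pairing network are computable in polynomial time from the input labels. If those labels were copied beforehand, Bennett's method [22] resets the written bits to $0$. It uses polynomially many logic gates and scratch bits, and it returns the scratch bits to $0$. Only the copy remains.

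### E. Removal of the defects

*Sweep of a group.* Consider a group of $g$ windows, with $g$ large, together with a workspace of bits in $0$. Suppose that at most $\varepsilon g$ of the windows are bad and that the atom excess of the group obeys $|Z|\le g^{2/3}$. We apply three operations.

1. Copy the $g$ window labels, sort the windows with the good ones first, and erase the network bits. The first $g-\lfloor\varepsilon g\rfloor$ windows are now good.
2. Call *active* the buffer sites of these windows and all sites of the other windows. There are at most $3\varepsilon gk$ active sites. They carry the entire excess $Z$, since the rest of the group is singly occupied. Copy their occupations, run the pairing network on them, and erase its bits.
3. The workspace now holds a record of at most $g+3\varepsilon gk\lceil\log_2(N+1)\rceil$ bits, at fixed positions. Swap it with bits of the good windows. At least $(1-\varepsilon)gb$ such bits are available, which suffices for small $\varepsilon$.

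After the sweep the workspace is again all $0$. The defects of the group lie in a fixed set of at most $2\lceil g^{2/3}\rceil$ sites. Unused bits in $0$, at fixed positions, occupy a fraction $\varphi-O(\varepsilon)>0$ of the group. For some fixed integer $p$, the sweep needs at most $g^p$ gates and $g^p$ workspace bits.

By (8) and Hoeffding's inequality, the two suppositions fail with probability at most

$$
2^g\eta^{\varepsilon g}+2e^{-2g^{1/3}/(Nk)}\le e^{-cg^{1/3}}. \tag{10}
$$

*Preparation of the workspace.* Choose $j$ with $3^j\le g<3^{j+1}$. Take one bit from each of $3^j$ windows and feed these bits into a ternary tree of Purify gates, passing the first output of each gate upward.

Call a leaf sound if its window is good. Call any other node sound if at least two of its children are sound. By induction, a sound node outputs $0$.

If the root is not sound, there is a binary subtree whose $2^j$ leaves all come from bad windows. There are $3^{2^j-1}$ binary subtrees. By (8), this event has probability at most

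$$
(3\eta)^{2^j}\le e^{-2^j}\le e^{-cg^{1/3}}. \tag{11}
$$

*Proof of the Proposition.* Set $g=\lfloor R^{1/(3p+3)}\rfloor$. After the compression step, route the windows onto consecutive stretches of a path through the cube. This takes time $O(R)$.

Divide the path into districts. Each district contains $g^{p+1}$ groups and a further $3^jg^p$ windows, which are used to prepare one workspace. Within a district we prepare the workspace and then sweep the groups one after another. This takes $O(g^{2p+1})$ gates, each with a routing time $O(g^{p+2})$. The districts run in parallel, so the total time is $O(g^{3p+3})=O(R)$.

The events in (10) and (11) are defined by commuting window labels and window atom numbers. A union bound shows that none of them occurs, except with probability at most $R^de^{-cg^{1/3}}$. This is below $e^{-R^\gamma}$ for some $\gamma>0$ and all large $R$.

Let $A$ consist of the sites in which the sweeps may have left defects, all windows used for workspaces, and the windows left over after forming districts. This is a fixed set with

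$$
|A|=O(R^dg^{-1/3}).
$$

All sites outside $A$ are singly occupied, so $A$ carries the whole excess $M-R^d$.

The pairing network on $A$ needs $O(|A|\log^2R)=o(R^d)$ bits, and the groups still hold of order $R^d$ unused bits. In time $O(R)$, route $A$ and the required bits into a subcube of side

$$
R'=O\big(R\,g^{-1/(3d)}\log^{2/d}R\big).
$$

There the network runs in time $O(R'\log^2R)=o(R)$. Equation (9) now gives (3). $\square$

*Proof of (b).* For large $\tau$, let $R$ be the largest multiple of $\ell$ with $CR\le\tau$. Tile $\Lambda$ by cubes of side $R$, switch off the bonds between them, run the Proposition in each cube, and idle until time $\tau$. In each cube,

$$
\langle D\rangle\le\langle|M-R^d|\rangle+R^de^{-R^\gamma}\le R^{d/2}+R^de^{-R^\gamma}.
$$

The uncovered fraction of $\Lambda$ is at most $dR/L$. Hence $\delta_L(\tau)\le C\tau^{-d/2}$ for large $L$. Bounded values of $\tau$ are covered by increasing $C$. $\square$

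## Supplementary Information

### S1. Control of SU($N$)-invariant subspaces

*Reachable unitaries.* On a connected set $\Omega$ of $k$ sites, put $Q=\sum_xn_x^2$. The allowed Hamiltonians span the same space as $Q$, the $n_x$, and the neighbor terms $E_{xy}+E_{yx}$. Let $\mathfrak g$ be the real Lie algebra generated by $i$ times these operators, and let $\mathcal G$ be its connected group.

The derived algebra of $\mathfrak g$ is semisimple and generates a compact normal subgroup. The quotient is abelian. It is generated by finitely many circles, because each generator has integer spectrum. Hence $\mathcal G$ is compact.

If a set of elements generates the Lie algebra of a compact connected group, every group element is a finite product of their exponentials with nonnegative times [23]. Every element of $\mathcal G$ is thus realized by a protocol. For two sites this includes $\exp[i\pi(E_{xy}+E_{yx})/2]$, which is the swap up to on-site phases.

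Let $\mathfrak L=\mathfrak g+i\mathfrak g$. It is closed under adjoints. Commutators with the $n_x$ and connectedness show that it contains every $E_{xy}$. We will prove that $\mathfrak L\supset\mathfrak{sl}(\mathcal M_\lambda)$ for each admissible $\lambda$, where these operators vanish on all other sectors.

*Moving a full site.* Fix $x\ne y$ and put $J_+=E_{xy}$, $J_-=E_{yx}$ and $J_3=(n_x-n_y)/2$. The operator $Q-2J_3^2$ commutes with this angular momentum. Therefore

$$
[Q,J_+]=2J_+(2J_3+1),\qquad\big[[Q,J_+],J_+^m\big]=4mJ_+^{m+1}.
$$

By induction,

$$
e=\frac{J_+^N}{N!}=\prod_\sigma c^\dagger_{x\sigma}c_{y\sigma}\in\mathfrak L.
$$

This operator moves all $N$ atoms from a full site $y$ to an empty site $x$, and it annihilates every other state of the pair.

Subtracting rotated copies of $Q$ shows that $J_3^2-J_1^2$ and $J_3^2-J_2^2$ lie in $\mathfrak L$. So does their sum $T_{xy}=3J_3^2-\mathbf J^2$.

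*Conditioning on the other sites.* Let $\Omega'=\Omega\setminus\{x,y\}$. Let $\mathcal J$ be the space of invariant operators $A$ on $\Omega'$ such that $eA\in\mathfrak L$. It contains $1$ and is stable under commutators with $E_{zw}$ for $z,w\in\Omega'$.

For $A,B\in\mathcal J$,

$$
[e^\dagger,[e^\dagger,eB]]=-2e^\dagger B,\qquad\big[[eA,e^\dagger B],e\big]=e(AB+BA).
$$

Hence $e^\dagger\mathcal J\subset\mathfrak L$, and $\mathcal J$ is closed under taking powers.

Now take $z\in\Omega'$. The operator $T_{yz}$ commutes with $n_y$. If $y$ is empty or full, the pair $y,z$ is in an extremal weight state of angular momentum $j=n_z/2$ or $j=(N-n_z)/2$, respectively. On such a state $T_{yz}=j(2j-1)$. Taking the difference of the two values gives

$$
[T_{yz},e]=(N-1)\,e\,(n_z-N/2).
$$

Since $N\ge2$, it follows that $n_z\in\mathcal J$. Commutators then give all $E_{zw}\in\mathcal J$.

By the Poincaré–Birkhoff–Witt theorem, powers of linear combinations of the $E_{zw}$ span the associative algebra that they generate. By (4), $\mathcal J$ therefore contains every invariant operator on $\Omega'$.

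*One sector.* Let $\lambda$ be admissible and put $\mu_\sigma=\lambda_\sigma-1$. Then $1\le\mu_\sigma\le k-3$. The highest weight of the space $\mathcal M'_\mu$ on the $k-2$ sites of $\Omega'$ thus begins with $N$ and ends with $0$, and $\dim\mathcal M'_\mu\ge2$.

The two states of $x,y$ with one site full and the other empty are singlets. Tensored with $\mathcal M'_\mu$, they form a subspace $K_0\subset\mathcal M_\lambda$ of dimension at least 4. The operators $eA$ and $e^\dagger A$, with $A\in\mathrm{End}(\mathcal M'_\mu)$, are the off-diagonal blocks on $K_0$ and vanish on its orthogonal complement. They generate $\mathfrak{sl}(K_0)$.

We finish with a standard block-extension argument (compare Ref. [13]). Let $K\supset K_0$ be a maximal subspace of $\mathcal M_\lambda$ with $\mathfrak{sl}(K)\subset\mathfrak L$, and let $P$ project onto it. Suppose $K\ne\mathcal M_\lambda$. By irreducibility, $(1-P)E_{zw}P\ne0$ for some $z,w$.

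Under commutators with $\mathfrak{sl}(K)$, the invariant operators decompose into trivial representations, the adjoint, copies of $K$ and copies of $K^*$. Because $\dim K\ge3$, these four types are inequivalent. The copies of $K^*$ are exactly the operators of the form $(1-P)AP$.

Thus the submodule $\mathfrak L$ contains $(1-P)E_{zw}P$, and with it a whole copy of $K^*$. That is, it contains $|\xi\rangle\langle v|$ for some nonzero $\xi\in\mathcal M_\lambda$ orthogonal to $K$ and for all $v\in K$. These operators and their adjoints generate $\mathfrak{sl}(K\oplus\mathbb C\xi)$, which contradicts maximality. Hence $K=\mathcal M_\lambda$.

*Conclusion.* The group $\mathcal G$ contains the product of the groups $\mathrm{SU}(\mathcal M_\lambda)$ over all admissible $\lambda$. In each such sector, the multiplicity spaces of the $K_i$ are mutually orthogonal, and so are those of the $K_i'$. The former have no larger dimension than the latter. Some unitary therefore maps each of them into its target, and an overall phase makes its determinant one. This proves the Lemma. $\square$

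### S2. Comparison of ideal-gas states

Let $G$ and $G'$ be finite one-body density matrices with spectra in $[f_0,1-f_0]$. The corresponding Gaussian state is $\rho_G=\det(1-G)\,\Gamma(A)$, where $A=(1-G)^{-1}-1$ and $\Gamma$ is fermionic second quantization. Define $A'$ in the same way from $G'$. Then

$$
A-A'=(1-G)^{-1}(G-G')(1-G')^{-1},\qquad A'\ge f_0.
$$

Hence $Y=A'^{-1/2}(A-A')A'^{-1/2}$ has trace norm $\|Y\|_1\le f_0^{-3}\|G-G'\|_1$. Since $\Gamma$ is multiplicative,

$$
\Gamma(A)=\Gamma(A'^{1/2})\,\Gamma(1+Y)\,\Gamma(A'^{1/2})\le e^{\|Y\|_1}\,\Gamma(A').
$$

The normalizations satisfy

$$
\frac{\det(1-G)}{\det(1-G')}=\det\big[1+(1-G')^{-1}(G'-G)\big]\le e^{\|G-G'\|_1/f_0}.
$$

Together these give

$$
\rho_G\le\exp\big(2f_0^{-3}\|G-G'\|_1\big)\,\rho_{G'}.
$$

Take $G$ to be the one-body matrix on $\Omega_1\cup\dots\cup\Omega_j$, including the spin index, and $G'$ its block-diagonal part. A trace norm is at most the sum of the absolute values of the entries, so $\|G-G'\|_1\le N\sum'|G_{xy}|$. This proves (5). $\square$
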